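# Nambu–Goldstone modes without periodicity and without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting theorems for Nambu–Goldstone (NG) modes start from a continuous symmetry and from a state that is at least periodic. We remove both assumptions. For any locally generated $n$-parameter family of ground or thermal states, we prove that the exact spectral function has at least $n-\frac12\operatorname{rank}\rho$ modes below energy $c|k|$, of which $\frac12\operatorname{rank}\rho$ lie below $ck^2$. Here $\rho$ is the Berry curvature per site. As an application, the Bogoliubov mode is independent of the phonons in periodic, quasiperiodic and amorphous supersolids alike. For spin systems we also prove gaplessness without any generator. A differentiable family of ground states is gapless unless its Fisher information grows exponentially. Incommensurate order with a continuous hull cannot occur in a gapped phase represented by a product state or by commuting projectors with local topological order.

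## I. Introduction

The Goldstone theorem [1] ties gapless excitations to spontaneous symmetry breaking (SSB). Their number was constrained by Nielsen and Chadha [2] and by Schäfer *et al.* [3]. Watanabe and Brauner conjectured [4] that it equals
$$n-\tfrac12\operatorname{rank}\rho, \tag{1}$$
where $n$ counts the broken generators and $\rho$ is the density of their commutators. In Ref. [5] they extended the earlier theorems to periodic states and concluded that a supersolid has a Bogoliubov mode distinct from its phonons. They left open the case in which no translation survives.

Equation (1) was subsequently derived by effective Lagrangian and projection operator methods [6]. Nonuniform symmetries have been treated as well [7,8], again with an unbroken translational invariance. Exact inequalities establish the existence of a soft mode and bound its energy [9,10]. Degeneracies that are not due to a symmetry of the Hamiltonian have been studied in Bogoliubov theory [11], for quasisymmetries of scar models [12], and in the effective theory of quantum quasicrystals [13].

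These results do not give an exact count in a glass or a quasicrystal, where no Bloch momentum exists. Nor do they explain why a phason should be gapless in a quantum many-body system, since no symmetry of the Hamiltonian protects it. Recent Lieb–Schultz–Mattis theorems for aperiodic systems [14] also require an internal symmetry.

Our objective is to base the theory on the family of degenerate states itself. We prove three theorems, under successively weaker regularity assumptions on the family.

1. If the family is generated by local operators, Eq. (1) is a lower bound on the number of modes, with bounds on their energies and weights. No symmetry, periodicity or quasiparticle picture is needed, and the temperature is arbitrary.
2. If the family is only differentiable, its Fisher information bounds the low-energy spectral weight from below.
3. If an incommensurate family is only continuous, it cannot be gapped within a large class of phases.

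The plan is as follows. Section II contains the first two theorems. Section III applies the first to the model of Ref. [5], without the mean-field approximation or periodicity. Section IV treats phasons and proves the third theorem. Section V concludes, and two appendices contain technical steps.

## II. General theorems

### A. Assumptions

We set $\hbar=1$ and divide space into cells labeled by $x\in\mathbb Z^d$. These are lattice sites or, in the continuum, a bookkeeping device. Write $\Lambda_L=[-L,L]^d\cap\mathbb Z^d$.

The infinite-volume state $\omega$ is represented by a vector $\Omega$. Time evolution is generated by a self-adjoint operator $H$ with $H\Omega=0$ and $HA\Omega=[H,A]\Omega$ for local $A$. This is automatic for spin systems. For unbounded fields we assume it, together with the existence of the expectation values used below. The state is either a ground state, $H\ge0$, or a thermal (KMS) state at inverse temperature $\beta$.

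For an operator $O$, let $\nu_O$ be the spectral measure of $H$ in the vector $(O-\omega(O))\Omega$. The spectral weight below energy $E>0$ is
$$W_E(O)=\int_{[0,E]}(1-e^{-\beta E'})\,\nu_O(dE'), \tag{2}$$
with the thermal factor replaced by one in a ground state. We also use the two sum rules
$$\sigma(O)=\omega([O^\dagger,O]),\qquad \varepsilon(O)=\omega([O^\dagger,[H,O]]).$$
All three are Hermitian forms in $O$. They satisfy
$$\varepsilon(O)\ge0,\qquad W_E(O)\ge\sigma(O)-\varepsilon(O)/E. \tag{3}$$
Indeed, in a ground state $\sigma=\int(d\nu_O-d\nu_{O^\dagger})$ and $\varepsilon=\int E'(d\nu_O+d\nu_{O^\dagger})$, and the weight of $\nu_O$ above $E$ is at most $\varepsilon/E$. In a thermal state, $\sigma$ and $\varepsilon$ are the zeroth and first moments of $(1-e^{-\beta E'})\nu_O$. Negative energies lower the former and raise the latter, so the same argument applies.

A *field* is an assignment $x\mapsto\phi(x)$ of Hermitian operators. Its values at different cells need not be related by translation. For two fields define the real kernels
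$$C_{\phi\phi'}(x,y)=-i\,\omega([\phi(x),\phi'(y)]),\qquad D_{\phi\phi'}(x,y)=\omega([\phi(x),[H,\phi'(y)]]).$$
The Jacobi identity and $\omega([H,\cdot\,])=0$ give $D_{\phi\phi'}(x,y)=D_{\phi'\phi}(y,x)$. We consider *generators* $q_1,\dots,q_n$ and *probes* $\phi_1,\dots,\phi_n$ with three properties.

**(i) Locality.** For any two of these fields,
$$\sup_x\sum_y(1+|x-y|^2)\big(|C(x,y)|+|D(x,y)|\big)<\infty .$$
We can therefore fix a sequence $L\to\infty$ along which all the averages
$$\{\phi,\phi'\}=\lim\frac1{|\Lambda_L|}\sum_{x,y\in\Lambda_L}C_{\phi\phi'}(x,y)$$
exist. We put $\rho_{ab}=\{q_a,q_b\}$ and $M_{ab}=\{q_a,\phi_b\}$.

**(ii) Local generation.** The state $\omega=\omega_0$ belongs to a family $\omega_\theta$ of stationary states of the same Hamiltonian, whose tangents are
$$\zeta_a(A)\equiv\frac{\partial\omega_\theta(A)}{\partial\theta_a}\Big|_{\theta=0}=-i\sum_x\omega([q_a(x),A]). \tag{4}$$
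This is required for local $A$ and for $A=[H,q_b(y)]$.

**(iii) Detectability.** The matrix $M$ is invertible.

For SSB, $q_a$ is a charge density and $\rho$ is the matrix in Eq. (1). However, we do not require $\sum_xq_a(x)$ to commute with $H$. Condition (ii) is the notion of a smooth family used by Kapustin and Sopenko [15]. Up to sign, $\rho$ is the Berry curvature of the family per site.

Condition (iii) does not require Bragg peaks. Given finitely many uniformly local fields $O_s$, choose the probes
$$\phi_b(x)=\sum_s\zeta_b(O_s(x))\,O_s(x). \tag{5}$$
Then $M_{ab}$ is the spatial mean of $\sum_s\zeta_a(O_s(x))\,\zeta_b(O_s(x))$. This Gram matrix is invertible as soon as every direction in the family changes some $\omega(O_s(x))$ in mean square.

### B. Counting theorem

Define Fourier components by $\phi_k=|\Lambda_L|^{-1/2}\sum_{x\in\Lambda_L}e^{ik\cdot x}\phi(x)$, and let $r=\operatorname{rank}\rho$.

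**Theorem 1.** *Assume (i)–(iii). There are $c,k_0>0$ with the following property. For every $0<|k|\le k_0$ and all sufficiently large $L$ in the chosen sequence, there are linear combinations $X_1,\dots,X_{n-r/2}$ of the $(q_a)_k$ and $(\phi_a)_k$ such that, for all complex $z_j$,*
$$W_{c|k|}\Big(\sum_{j\le n-r/2}z_jX_j\Big)\ge\frac12\sum_j|z_j|^2,\qquad W_{ck^2}\Big(\sum_{j\le r/2}z_jX_j\Big)\ge\frac12\sum_j|z_j|^2. \tag{6}$$

The proof combines double-commutator estimates of the type used in Ref. [9] with Rowe's use of the commutator as a metric on operators [16]. The constants implied by $O(\cdot)$ are independent of $k$, of $L$, and of the parameter $R$ introduced below.

We first estimate the energies. Differentiating $\omega_\theta([H,q_a(y)])=0$ gives $\sum_xD_{q_aq_a}(x,y)=0$. This is the only use of (ii), and it replaces the continuity equation. The kernel is also symmetric. With $f_x=e^{ik\cdot x}$ inside $\Lambda_L$ and $f_x=0$ outside, we thus have
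$$\varepsilon((q_a)_k)=-\frac1{2|\Lambda_L|}\sum_{x,y}|f_x-f_y|^2D_{q_aq_a}(x,y).$$
By (i), pairs inside $\Lambda_L$ contribute $O(k^2)$. Pairs crossing the boundary contribute at most a constant times
$$|\Lambda_L|^{-1}\sum_{x\in\Lambda_L}\operatorname{dist}(x,\Lambda_L^c)^{-2}=O(1/L).$$
For fixed $k\neq0$ and large $L$, therefore,
$$\varepsilon((q_a)_k)=O(k^2),\qquad\varepsilon((\phi_a)_k)=O(1), \tag{7}$$
where the second bound is immediate from (i). Likewise, $|e^{ik\cdot(y-x)}-1|\le|k||x-y|$ gives, for any two of our fields and large $L$,
$$\omega([\phi_k^\dagger,\phi'_k])=i\{\phi,\phi'\}+O(|k|). \tag{8}$$

Next, choose a real basis of generators in which $\rho_{2j-1,2j}=-\rho_{2j,2j-1}=1$ for $j\le r/2$ and all other entries vanish. Recombine the probes so that $M$ is the identity. Put $\kappa=R|k|$ with $R\ge1$ and $\kappa\le1$, and define
$$B_j=\frac{(q_{2j-1})_k-i(q_{2j})_k}{\sqrt2}\quad(j\le r/2),\qquad 
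A_\alpha=\frac{\kappa^{-1/2}(q_\alpha)_k-i\kappa^{1/2}(\phi_\alpha)_k}{\sqrt2}\quad(r<\alpha\le n).$$
Since $\{q_\alpha,q_a\}=0$ for $\alpha>r$ and all $a$, Eq. (8) yields
$$\begin{aligned}
\omega([B_j^\dagger,B_l])&=\delta_{jl}+O(|k|),\\
\omega([A_\alpha^\dagger,A_{\alpha'}])&=\delta_{\alpha\alpha'}+O(|k|/\kappa+\kappa),\\
\omega([A_\alpha^\dagger,B_j])&=O(|k|/\sqrt\kappa+\sqrt\kappa).
\end{aligned}$$
Let the $X_j$ be the $B$'s followed by the $A$'s. There are $r/2+(n-r)=n-r/2$ of them. Their commutator matrix differs from the identity by $O(1/R+\sqrt{R|k|})$. Fixing first $R$ large and then $k_0$ small, we obtain
$$\sigma\Big(\sum_jz_jX_j\Big)\ge\tfrac34\sum_j|z_j|^2 .$$

Finally, $\sqrt\varepsilon$ is a seminorm. Equation (7) gives $\varepsilon(B_j)=O(k^2)$ and $\varepsilon(A_\alpha)=O(k^2/\kappa+\kappa)$. Hence, for some constant $c'$,
$$\varepsilon\Big(\sum_jz_jX_j\Big)\le c'|k|\sum_j|z_j|^2,$$
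and $|k|$ can be replaced by $k^2$ when only the $B$'s occur. Equation (3) with $c=4c'$ proves Eq. (6). ∎

### C. Goldstone theorem without a generator

We now drop Eq. (4). Consider finite-dimensional spins with uniformly bounded, finite-range interactions. Let $\omega_\theta$ be a one-parameter family of ground states, differentiable at $\theta=0$ on local observables, with derivative $\zeta$. Its quantum Fisher information in a cube is [17]
$$F(L)=\sup_A\frac{\zeta(A)^2}{\omega(A^2)-\omega(A)^2}, \tag{9}$$
where $A$ runs over Hermitian operators supported in $\Lambda_L$. This quantity depends only on the reduced density matrices.

**Theorem 2.** *There are $a,C>0$, depending only on the interaction, such that for all large $L$, all $E>0$ and all Hermitian $A$ supported in $\Lambda_L$,*
$$|\zeta(A)|\le\sqrt{F(3L)}\,\Big[\sqrt{W_E(A)}+C\|A\|\big(e^{-aL}+e^{-aEL}\big)\Big]. \tag{10}$$

The idea is that averaging $A$ over time removes its high-energy fluctuations, while stationarity keeps $\zeta(A)$ fixed. The details are in Appendix A. A related idea underlies Doyon's correspondence between families of stationary states and pseudolocal charges [18].

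Call $\omega$ *gapped* if $\Omega$ is the only zero-energy vector in its Hilbert space and $H$ has no spectrum in some interval $(0,\gamma)$. Then $W_{\gamma/2}=0$. Applying Eq. (10) to a fixed $A$ with $\zeta(A)\ne0$ shows that $F(L)$ grows at least exponentially. Thus **any nonzero tangent with subexponential Fisher information excludes a gap.**

There is also a quantitative consequence. Suppose that $F$ grows polynomially, and let $\phi$ be a bounded finite-range field for which $\zeta(\phi(x))$ has spatial mean $m\neq0$. Let $\Phi_L$ be $|\Lambda_L|^{-1/2}$ times the sum of those $\phi(x)$ that are supported in $\Lambda_L$. Then $\zeta(\Phi_L)=|\Lambda_L|^{1/2}(m+o(1))$ and $\|\Phi_L\|=O(|\Lambda_L|^{1/2})$. Taking $E=K\log L/L$ with a large constant $K$ makes the error terms in Eq. (10) negligible, so
$$W_{K\log L/L}(\Phi_L)\ge(m^2-o(1))\,\frac{|\Lambda_L|}{F(3L)}. \tag{11}$$
Extensive Fisher information therefore forces a nonvanishing weight below an energy that is linear in $1/L$ up to a logarithm. Subextensive Fisher information forces a divergent weight. The quantity $F$ differs from the Fisher information bounded in Ref. [10], which is the variance of a probe in a state with SSB.

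### D. Implications for the counting of modes

Theorem 1 says that the matrix spectral function at wave vector $k$, integrated up to $c|k|$, has rank at least $n-r/2$. The corresponding weights do not vanish as $k\to0$, since the modes carry a fixed fraction of the commutator sum rule. This statement remains meaningful when the modes are broadened by disorder or interactions. At positive temperature the weight lies at strictly positive energy, by Eq. (2).

Suppose now that the state and fields are periodic and that the low-energy spectrum consists of sharp branches, as in Ref. [5]. Each branch then contributes a term of rank one. There are thus at least $n-r/2$ branches, of which at least $r/2$ are quadratic or softer. This contains the lower bound of Schäfer *et al.* at $r=0$, and the Nielsen–Chadha inequality with quadratic or softer modes counted twice.

The bound is attained by the Heisenberg ferromagnet and the harmonic crystal. It cannot be an equality in general. Two decoupled antiparallel ferromagnets of unequal spin have $n=r=2$ with respect to total spin, yet two branches couple to the total charges.

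Harmonic lattices illustrate the roles of the hypotheses. For $H=\frac12\sum_x\pi_x^2+\frac12(u,\mathcal Ku)$, every solution of $\mathcal Ks=0$ gives a family of ground states $u\to u+\theta s$.

- For $\mathcal K=-\Delta+\gamma^2$ there are exponentially growing solutions and a gap $\gamma$. This is the mechanism that Theorem 2 has to allow.
- For $\mathcal K=\Delta^2$ and $d\ge3$, the $d$ linear functions give commuting shifts. If $g$ is a cutoff of such a function, then $F(L)\le2\sum|\nabla g|^2=O(L^d)$. Yet there is only one branch. This is the redundancy of Ref. [7], and it shows why the Fisher information alone does not yield a count.

## III. NG modes in an aperiodic supersolid

### A. Model and its symmetry

Consider the $N$-component Bose gas of Ref. [5],
$$H=\int\psi_i^\dagger\Big(-\frac{\nabla^2}{2m}-\mu\Big)\psi_i+\frac12\iint V(y-y')\,{:}\,\hat n(y)\hat n(y')\,{:}\,,\qquad \hat n=\psi_i^\dagger\psi_i .$$
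We take $V$ smooth and of finite range, with arbitrary strength. Let $\omega$ be a ground or thermal state. Assume that the kinetic energy and the second moment of the particle number in a unit cube are bounded uniformly in its position.

Choose a smooth, compactly supported partition of unity, $\sum_x\eta_x=1$ with $\eta_x(y)=\eta(y-x)$. The generators of translations and of $\mathrm U(N)$ are
$$p_l(x)=\frac1{2i}\int\eta_x\big(\psi^\dagger\partial_l\psi-\partial_l\psi^\dagger\psi\big),\qquad t_T(x)=\int\eta_x\,\psi^\dagger T\psi ,$$
with $T$ Hermitian. These are symmetries, so (ii) holds.

For the fields $O_s$ in Eq. (5), take the smeared density $\int h_s(y-x)\hat n(y)\,dy$ and the real and imaginary parts of $\int h_s(y-x)\psi_i(y)\,dy$. Here the $h_s$ are finitely many real, smooth, compactly supported functions.

All the kernels $C$ and $D$ then have finite range. They are expectations of one-body operators with at most two derivatives, and of terms of degree at most four in $\psi,\psi^\dagger$ without derivatives. The coefficients are bounded and locally supported. Our moment assumptions therefore give (i).

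### B. Spontaneous symmetry breaking

We call $\omega$ a supersolid in $d'$ directions if, for some choice of the $h_s$, the following hold.

- For every nonzero vector $e$ in a $d'$-dimensional subspace, the spatial mean of $\sum_s\big(\int h_s(y-x)\,e\cdot\nabla\omega(\hat n(y))\,dy\big)^2$ is positive.
- The condensate is $\omega(\psi_i)=\delta_{i1}\psi_0$, and the spatial mean of $\sum_s\big|\int h_s(y-x)\psi_0(y)\,dy\big|^2$ is positive.

This covers periodic supersolids, superfluid quasicrystals and superglasses. Take the $d'$ translations together with the $2N-1$ generators $T$ whose entries lie in the first row and column. Thus $n=d'+2N-1$.

To check (iii), suppose that a combination of these generators leaves all $\omega(O_s)$ unchanged in mean square. Internal rotations do not change the density, so the translation part vanishes. The internal part must then annihilate the vector $(1,0,\dots,0)$, and it vanishes as well.

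### C. Elementary excitations

A translation acts on any generator by replacing $\eta_x$ with $\pm\partial_l\eta_x$. The sum $\sum_{x\in\Lambda_L}\partial_l\eta_x$ vanishes outside a boundary layer, so the translations lie in the kernel of $\rho$. The remaining block is antisymmetric and has odd dimension $2N-1$. Hence $r\le2N-2$, and Theorem 1 gives the following result.

**Corollary.** *A supersolid in $d'$ directions has at least $d'+N$ independent modes below energy $c|k|$, for every small $k\neq0$.*

Suppose in addition that the state is $\mathrm U(N-1)$ invariant, and that the mean density $n_1$ of the first component differs from the common mean density $n_2$ of the others. The two off-diagonal generators with indices $(1,\ell)$ then have commutator density proportional to $n_1-n_2$, and different $\ell$ do not mix. So $r=2N-2$, and at least $N-1$ of the modes lie below $ck^2$.

For $N=1$ and $d'=d$ there are at least $d+1$ modes. The independence of the Bogoliubov mode from the phonons thus holds in the exact theory, even for a frozen density with no Bragg peaks. Using only the translations gives $d$ phonon modes in an amorphous solid without a condensate.

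## IV. Phasons in an incommensurate crystal

In an incommensurate state, local expectation values have the form
$$\omega(T_xA)=f_A(\theta+Kx). \tag{12}$$
Here $T_x$ is a lattice translation, $\theta$ lies on a torus in which the orbit $Kx$ is dense, and $f_A$ is the hull function. Changing $\theta$ is a phason shift.

If the shift is locally generated, Theorem 1 counts the phasons together with the NG modes of any broken symmetry. For a continuously differentiable hull, the spatial mean of $\partial f_A/\partial\theta$ vanishes. Taking $A$ to be the density shows that $\rho$ does not pair a phason with the particle number. A lattice supersolid with one such phason therefore has at least two modes.

In the classical Frenkel–Kontorova model, a phonon gap goes together with a discontinuous hull [19]. We now prove a quantum many-body counterpart that assumes neither a generator nor differentiability. The spin systems are those of Sec. II C, with a translation invariant interaction.

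### A. Locally determined states

Call a function of $\ell$ *rapid* if it decays faster than every power. Let $\|\cdot\|_{x,\ell}$ be the norm of a functional restricted to the ball of radius $\ell$ around $x$.

We say that $\omega$ is *locally determined* if there are operators $0\le P_x\le1$ with $\omega(P_x)=0$, a rapid function $\xi$, and constants $C,b>0$, with two properties. First, $P_x$ is within $\xi(\ell)$ in norm of an operator supported in that ball. Second, every state $\omega'$ satisfies
$$\|\omega'-\omega\|_{x,\ell}\le C\ell^{b}\sqrt p+\xi(\ell),\qquad p=\sup_x\omega'(P_x), \tag{13}$$
for all $x$ and all $\ell\ge1$.

The $P_x$ need have nothing to do with $H$. Appendix B shows that product states and commuting-projector states with local topological order are locally determined. So is every state obtained from them by quasiadiabatic continuation, which is the standard meaning of belonging to the same gapped phase.

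### B. A gap excludes a continuous hull

**Theorem 3.** *Let $\omega$ be a gapped, locally determined ground state in any dimension. If $x\mapsto\omega(T_xA)$ is Bohr almost periodic for every local $A$, then $\omega$ is periodic.*

The almost periodicity holds whenever the functions $f_A$ in Eq. (12) are continuous.

Let $\omega'=\omega\circ T_y$ be any translate. It is a ground state with the same gap $\gamma$. Put $p_x=\omega'(P_x)$ and $p=\sup_xp_x$. We will show that $p$ cannot be small without being zero.

Choose a real, even Schwartz function $w$ with integral one and Fourier transform supported in $(-\gamma,\gamma)$. With $\tau_t$ the time evolution, define the filtered operator [20,21]
$$\bar P_x=\int w(t)\,\tau_t(P_x)\,dt .$$
The gap implies $\bar P_x\Omega=0$. In the representation of $\omega'$, it likewise implies $\bar P_x\Omega'=p_x\Omega'$. The same observable thus has a sharp value in both states.

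The Lieb–Robinson bound (A1) localizes $\tau_t(P_x)$ in the ball of radius $\ell$ for $|t|$ up to a small multiple of $\ell$. The remaining times carry a rapidly decaying part of $w$. Hence there is a Hermitian $B$ supported in that ball with $\|B-\bar P_x\|\le\xi_1(\ell)$, where $\xi_1$ is rapid and independent of $x$ and $y$. It follows that
$$\omega(B^2)\le\xi_1^2,\qquad\omega'((B-p_x)^2)\le\xi_1^2 .$$

If $p_x>0$, let $\Pi$ be the spectral projection of $B$ onto $(p_x/2,\infty)$. Chebyshev's inequality bounds both $\omega(\Pi)$ and $\omega'(1-\Pi)$ by $4\xi_1^2/p_x^2$. Therefore
$$\|\omega'-\omega\|_{x,\ell}\ge1-8\,\xi_1(\ell)^2/p_x^2. \tag{14}$$

Suppose that $p>0$ is small, and take $\ell=(4C\sqrt p)^{-1/b}$. Then $\xi(\ell)\le\frac14$, so Eq. (13) bounds the left side of Eq. (14) by $\frac12$. This gives $p_x\le4\xi_1(\ell)$ for every $x$, and thus
$$p\le4\,\xi_1\big((4C\sqrt p)^{-1/b}\big).$$
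The right side is $o(p)$ as $p\to0$. Consequently there is a $\delta>0$, independent of $y$, such that $p<\delta$ implies $p=0$. In that case Eq. (13), with $\ell\to\infty$, gives $\omega'=\omega$.

It remains to find translations with $p<\delta$. Fix $R$ with $\xi(R)<\min(\delta/4,1)$. Approximating $P_x$ in the ball of radius $R$ gives
$$p\le2\xi(R)+2\sup_x\|\omega\circ T_y-\omega\|_{x,R}.$$
The operators in a ball have a finite basis, and finitely many almost periodic functions have a relatively dense set of common almost periods. The last supremum is therefore smaller than $\delta/4$ for a relatively dense set of $y$. Each such $y$ is an exact period of $\omega$. The periods thus form a relatively dense subgroup of $\mathbb Z^d$, which has finite index. ∎

### C. Examples

The following model has a phason that is not a spin rotation. On spins $\frac12$, take the product states $\bigotimes_xv(\theta+K\cdot x)$ with irrational $K_l/2\pi$ and
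$$v(\theta)\propto|{\uparrow}\rangle+\big(e^{i\theta}+\tfrac14e^{2i\theta}\big)|{\downarrow}\rangle .$$
On three consecutive sites along an axis, the unnormalized vector is a polynomial of degree six in $e^{i\theta}$. Its values span at most seven of the eight dimensions. The sum of the projectors onto the orthogonal complements is a translation invariant Hamiltonian with all these ground states.

The curve $v(\theta)$ is not a circle on the Bloch sphere, so it is not the orbit of an on-site one-parameter symmetry. It is, however, generated by site-dependent on-site operators. All three theorems apply, to this and to every other Hamiltonian of our class with the same ground states.

Theorem 3 fails if almost periodicity is dropped. Take a deterministic aperiodic set of Wang tiles [22], and let $H$ count mismatched edges. Each tiling is an aperiodic product ground state. Since a tile is determined by its south and west neighbors, every finite modification creates a mismatch, and the state is gapped.

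## V. Summary and conclusions

We have shown that the counting formula (1), as a lower bound, is a property of any locally generated family of equilibrium states. It requires neither a symmetry nor a residual lattice of translations, and it comes with bounds on the dispersion and the weight of the modes. This settles the aperiodic case left open in Ref. [5] and extends its conclusion about supersolids to quasicrystalline and amorphous ones.

For spin systems, gaplessness survives under much weaker hypotheses. It follows from subexponential Fisher information, or from continuity of an incommensurate hull in a locally determined state.

We have assumed the ordered states rather than proved their existence in the continuum. We have not shown that the phasons of a given realistic model are locally generated, and without that property we obtain gaplessness but no count. Whether local determination can be removed from Theorem 3 is left open.

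## Appendix A: Derivation of Eq. (10)

The Lieb–Robinson bound [20] provides constants $C,\lambda,v>0$ such that, for $A$ and $B$ supported in $X$ and $Y$,
$$\|[\tau_t(A),B]\|\le C|X|\,\|A\|\|B\|\,e^{-\lambda(\operatorname{dist}(X,Y)-v|t|)}. \tag{A1}$$
The same constants apply to the dynamics generated by any subset of the interaction terms. Below, $C$ may change from line to line.

Let $H'$ be the sum of the terms supported in $\Lambda_{2L}$. Put $A(t)=e^{iH't}Ae^{-iH't}$ and $t_L=L/2v$. Only terms crossing the boundary of $\Lambda_{2L}$ contribute to $[H-H',A(t)]$, so this commutator is supported in $\Lambda_{3L}$. Equation (A1) and Duhamel's formula give, for $|t|\le t_L$,
$$t_L\|[H-H',A(t)]\|+\|\tau_t(A)-A(t)\|\le C\|A\|e^{-\lambda L/4}. \tag{A2}$$

Since every $\omega_\theta$ is stationary, $\zeta([H,\cdot\,])=0$ on local operators. Therefore
$$\frac{d}{dt}\zeta(A(t))=-\zeta\big(i[H-H',A(t)]\big).$$
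Equation (9) implies $|\zeta(B)|\le\sqrt{F(3L)}\,\|B\|$ for Hermitian $B$ supported in $\Lambda_{3L}$. For any probability measure $w$ on $[-t_L,t_L]$, the average $\bar A=\int A(t)\,w(dt)$ thus obeys
$$|\zeta(\bar A)-\zeta(A)|\le C\sqrt{F(3L)}\,\|A\|e^{-\lambda L/4}. \tag{A3}$$
Applying Eq. (9) to $\bar A$ itself and using Eq. (A2), we also find
$$|\zeta(\bar A)|\le\sqrt{F(3L)}\,\Big[\big\|\hat w(H)(A-\omega(A))\Omega\big\|+C\|A\|e^{-\lambda L/4}\Big], \tag{A4}$$
where $\hat w(E')=\int e^{iE't}w(dt)$.

Let $j=\lfloor Et_L/e\rfloor$. Take $w$ to be the $j$-fold convolution of the uniform distribution on $[-t_L/j,t_L/j]$, or the point mass at zero if $j=0$. Then $|\hat w|\le1$ everywhere. For $j\ge1$ and $E'>E$,
$$|\hat w(E')|=\left|\frac{\sin(E't_L/j)}{E't_L/j}\right|^j\le e^{-j}\le e^{1-Et_L/e},$$
and the last bound also holds for $j=0$. The norm in Eq. (A4) is therefore at most $\sqrt{W_E(A)}+e^{1-Et_L/e}\|A\|$. Adding Eqs. (A3) and (A4) proves Eq. (10), with $a=\min\{\lambda/4,\,1/(2ev)\}$.

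## Appendix B: Locally determined states

Let the $P_x$ be commuting projectors of bounded range with $\omega(P_x)=0$. Let $\Pi$ be the product of $1-P_y$ over the ball of radius $2\ell$ around $x$. Local topological order [23] is the condition that, for large $\ell$,
$$\Pi A\Pi=\omega(A)\,\Pi$$
for every $A$ supported in the ball of radius $\ell$. Pure product states satisfy it with on-site projectors.

For any state $\omega'$ we have $s\equiv\omega'(1-\Pi)\le C\ell^dp$. If $\|A\|\le1$, the Cauchy–Schwarz inequality gives $|\omega'(A)-\omega'(\Pi A\Pi)|\le2\sqrt s$. Also $|\omega'(\Pi A\Pi)-\omega(A)|\le s$. Hence $\|\omega'-\omega\|_{x,\ell}\le3\sqrt s$, which is Eq. (13) with $b=d/2$. Small $\ell$ is covered by enlarging $C$.

Quasiadiabatic continuation [21] produces an automorphism $\alpha$ with the following property. Both $\alpha$ and $\alpha^{-1}$ map a norm-one operator in any ball of radius $\ell$ to within a rapid error of an operator in the concentric ball of radius $2\ell$.

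If $\omega$ is locally determined by the $P_x$, use the operators $\alpha^{-1}(P_x)$ for $\omega\circ\alpha$. They have vanishing expectation and rapid tails. For any state $\omega''$,
$$\|\omega''-\omega\circ\alpha\|_{x,\ell}\le2\,\|\omega''\circ\alpha^{-1}-\omega\|_{x,2\ell}+\text{rapid}.$$
Equation (13) for $\omega$, applied to the state $\omega''\circ\alpha^{-1}$, then gives Eq. (13) for $\omega\circ\alpha$.
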